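# Sign structure of frustrated magnets: an exact generalization threshold and a computational barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments suggest that neural quantum states fail on frustrated magnets because they do not generalize the signs of the wave function. We prove this in solvable models, for learners of any architecture. In a weakly disordered XXZ antiferromagnet on the anisotropic triangular lattice, one hidden neuron expresses the ground state exactly. For $J_2/J_1<1/2$ the signs obey the Marshall rule. For $J_2/J_1>1/2$ the best achievable overlap jumps from zero to one at $\frac12N\ln N$ training samples, where $N$ is the number of spins. This threshold is out of computational reach: noisy gradient descent needs exponential resources, and every polynomial-time learner fails if the learning with errors problem is hard. The last conclusion also holds for an ensemble of isotropic Heisenberg antiferromagnets.

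---

Neural quantum states (NQS) [1] are optimized on a vanishing fraction of the Hilbert space basis, so they must generalize to the rest of it. Westerhout, Astrakhantsev, Tikhonov, Katsnelson and Bagrov [2] isolated this requirement by training networks on configurations drawn from exact ground states of up to 36 spins. They found that generalization of signs collapses under frustration, although the networks can express the state. It recovers abruptly at a critical training set size, and amplitudes suffer much less. The authors stressed that these findings are heuristic and might change with the architecture. They asked for a tractable model of the threshold, and for its dependence on system size and frustration.

Later work has left open whether the obstacle is intrinsic. Variational studies confirmed the difficulty of learning signs [3], but transformers now reproduce the signs of the $6\times6$ triangular antiferromagnet almost perfectly [4]. Learners based on Boolean Fourier analysis outperform the networks of Ref. [2], which suggests that a better design might remove the problem [5]. Signs can be reconstructed from the Hamiltonian and the exact amplitudes [6], provably in time polynomial in the Hilbert space dimension [7]. Other rigorous results concern expressibility [8], or learning from local statistical queries [9]. We know of no proof of a threshold for ground-state signs, and of no obstruction that covers all efficient learners. Here we give both.

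Several ingredients are borrowed. Batista found exact spiral ground states of the clean XXZ model that we use [10], and related constructions on triangles appear in Ref. [11]. Periodic neurons with Gaussian inputs and noisy labels are known to be hard to learn [12]. Removing noise by rounding, and passing to binary inputs, are ideas from cryptography [13]. Our gradient bound adapts the method of Ref. [14], and all-or-nothing transitions are known in other inference problems [15]. The present setting needs further arguments, because the labels are noiseless, the inputs follow the Born distribution of the unknown state, and the disorder is independent and may be arbitrarily weak.

## Results

We follow the supervised protocol of Ref. [2]. Let $\Omega$ be the set of $K=\binom N{N/2}$ configurations $\sigma\in\{\pm1\}^N$ of zero magnetization, and let $\psi$ be a real normalized ground state. A *learner* receives $m$ independent pairs $(\sigma,y)$, with $\sigma$ drawn from $\psi^2$ and $y=\operatorname{sgn}\psi(\sigma)$. It knows the ensemble of Hamiltonians but not the realization of the disorder. It returns a rule $h:\Omega\to\{\pm1\}$, which is scored by the overlap
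$$O(h)=\sum_\sigma\psi(\sigma)^2\,h(\sigma)\operatorname{sgn}\psi(\sigma).$$
The training set will carry exponentially small weight, so excluding it from the sum changes nothing. Probabilities refer to the disorder, the samples and the learner. A quantity is *negligible* if it decays faster than every power of $N$.

Our findings are as follows.

1. A state expressed by one neuron can have signs that no efficient learner generalizes.
2. This difficulty sets in at a definite frustration, $J_2/J_1=1/2$.
3. With unlimited computation, generalization has a sharp threshold, which we determine to leading order.
4. Amplitudes are easier: they give overlap $0.90$ without any training.

**The model.** Take sites $(a,b)$ with $1\le a,b\le L$, where $L$ is even and $N=L^2$. Horizontal and vertical bonds are of type $J_1$, and the diagonals from $(a,b)$ to $(a+1,b+1)$ are of type $J_2$. Give the site $j=(a,b)$ the height $r_j=a+b$. For $g=J_2/J_1\ne1/2$ put
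$$\cos q=\frac1{2g},\qquad x_j=r_j+d_j,\qquad\theta_j=\pi r_j+qx_j .$$
Here $q\in(0,\pi/2)$ for $g>1/2$, and $q=i\kappa$ with $\kappa>0$ for $g<1/2$. The $d_j$ are independent and uniform on $[-\lambda,\lambda]$. We require $0<\lambda<1/2$, and $(1+\lambda)q<\pi/2$ when $q$ is real.

Each triangle has vertices $i,j,k$ of consecutive increasing heights. Assign them the positive weights
$$v_i=\frac{\sin q(x_k-x_j)}{\sin q},\qquad v_j=\frac{\sin q(x_k-x_i)}{\sin q},\qquad v_k=\frac{\sin q(x_j-x_i)}{\sin q}.$$
Let $J_{ij}$ be the sum of $v_iv_j$ over the triangles containing the bond $ij$, and set
$$H=\sum_{\langle ij\rangle}J_{ij}\left[\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\cos(\theta_i-\theta_j)\,\sigma_i^z\sigma_j^z\right].\tag{1}$$
As $\lambda\to0$ the bulk couplings tend to $J_1=2/g$ and $J_2=2$.

**Theorem 1.** *Almost surely, (1) has a unique ground state of zero magnetization that is even under spin inversion:*
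$$\psi(\sigma)\propto\cos\varphi(\sigma),\qquad\varphi(\sigma)=\tfrac12\,\theta\cdot\sigma.\tag{2}$$
*For $g<1/2$ its sign is the Marshall sign $(-1)^{\sum_{j:\sigma_j=1}r_j}$, for every realization.*

State (2) is a restricted Boltzmann machine with one hidden unit, so expressibility is never an issue. Below $g=1/2$ generalization is easy even without knowledge of the lattice. The sign is one of the $2^{N+1}$ signed parities, and Gaussian elimination finds a parity that fits the data. Its error exceeds $\epsilon$ with probability at most $2^{N+1}(1-\epsilon)^m$, so $O(N/\epsilon)$ samples suffice.

In the *frustrated regime* we assume
$$g>\tfrac12,\qquad\eta:=q\lambda\ge N^{-1/2+\varepsilon}$$
for some fixed $\varepsilon\in(0,1/2)$. This includes any fixed $g>1/2$ with arbitrarily weak fixed disorder. Both parameters may also depend on $N$.

**Theorem 2.** *In the frustrated regime, put*
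$$m_c=\tfrac N2\ln(q^2\lambda^2N).$$
*Fix $\xi\in(0,1)$ and $c>0$, and let $N\to\infty$.*

*(a) If $m\le(1-\xi)m_c$, every learner has $|O|<N^{-c}$ with probability tending to one.*

*(b) If $m\ge(1+\xi)m_c$, some learner has $O\to1$ in probability.*

*(c) A constant amplitude combined with the exact signs has overlap tending to $2\sqrt2/\pi\approx0.90$ in probability.*

Each sample turns out to carry one nat of information, and $m_c$ is the number of nats needed to locate $\theta$ within a distance of order one. Near the transition $q^2\simeq4(g-\frac12)$, which gives
$$m_c\simeq\tfrac N2\ln\left[4\lambda^2(J_2/J_1-\tfrac12)N\right].$$
This answers the question of Ref. [2] for model (1).

The learner in part (b) performs an exhaustive search. To show that no efficient substitute exists, we use learning with errors (LWE) [16].

**LWE assumption.** Fix any constant $C\ge1$. Let $p$ be the least prime above $n^{C+2}$, and let $s$ be uniform in $\{0,1\}^n$. A sample is a pair $(a,b)$, with $a$ uniform in $\mathbb Z_p^n$ and $b=a\cdot s/p+e \bmod 1$, where $e$ is Gaussian with standard deviation $n^{-C}$. The assumption is that polynomial-size circuits have negligible advantage in distinguishing polynomially many such samples from samples with independent uniform $b$.

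This is the binary-secret form of LWE with polynomial modulus. It is known to be as hard as the standard form [17].

**Theorem 3.** *Consider the frustrated regime.*

*(a) Assume LWE and fix $c>0$. For large $N$, any polynomial-time learner whose rule can be evaluated in polynomial time reaches $|O|\ge N^{-c}$ with probability less than $N^{-c}$. This remains true if each label also reveals $\cos\varphi(\sigma)$ to $O(\log N)$ digits.*

*(b) Train any model with $P$ parameters for $T$ steps, using any loss and any update rule. Suppose each step sees only the exact Born average of the per-sample gradient, clipped to $[-1,1]^P$, plus independent Gaussian noise of standard deviation $\tau$ in each coordinate. Then, with no hardness assumption and an absolute constant $C_0$,*
$$\Pr(|O|\ge\gamma)\le C_0N^{1/4}e^{-\eta^2N/28}\left(\frac{TP}\tau+\frac1\gamma\right).$$

The models of Ref. [2] are isotropic. On a connected bipartite graph, an isotropic antiferromagnet obeys the Marshall rule [18], so Gaussian elimination learns its signs for any couplings. With frustration the barrier reappears.

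**Theorem 4.** *There is a random Hamiltonian $H=\sum J_{ab}\,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b$, with $0\le J_{ab}\le1$, on a chain of $N/4$ tetrahedra coupled to their nearest neighbors, with the following properties.*

*(a) For large $N$ its ground space has dimension at most two. Every real ground state lies at negligible distance from a state $\operatorname{Re}\prod_j\chi_j$, where $\chi_j$ depends only on the four spins of tetrahedron $j$.*

*(b) Under LWE, the conclusion of Theorem 3(a) holds for sign labels, whichever real ground state is chosen for each realization.*

## Discussion

In these models generalization and expressibility are separated for every efficient architecture. The mechanism is simple. Collinear order produces angles $0$ and $\pi$, so the sign is a parity and linear algebra recovers it. Frustration lets the angles vary continuously. The sign becomes a rounded linear form modulo $2\pi$, and recovering it is a lattice problem. Disorder is needed, but the same disorder is harmless below $g=1/2$.

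Theorems 2 and 3 also separate two notions of critical dataset size. Information alone requires only of order $\ln K\,\ln\ln K$ samples, while efficient learners fail at every polynomial size. An abrupt onset in an experiment may therefore reflect the training algorithm and not the information in the data.

The results have limits. They concern supervised learning, and a solver that is given the couplings of (1) can write down (2). The anisotropies in (1) are tuned to the solvable manifold, and the tetrahedra in Theorem 4 are coupled superpolynomially weakly.

There is a reason for these choices, analogous to the Hohenberg–Kohn theorem. In a singlet, $\langle\sigma_a^z\sigma_b^z\rangle=\frac13\langle\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b\rangle$. For an isotropic model with a unique singlet ground state and gap $\Delta$, any state that matches these correlations to accuracy $t$ has excess energy $O(t\sum|J_{ab}|)$. Its infidelity is then $O(t\sum|J_{ab}|/\Delta)$. Unless the gap is tiny, polynomially many unlabelled samples thus determine the signs in principle. Whether they do so efficiently for the clean isotropic lattices of Ref. [2] remains open.

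## Methods

### Ground state: proof of Theorem 1

Put $z_j=e^{i\theta_j}$. The addition formula for the sine gives, on every triangle $\mathcal T=\{i,j,k\}$,
$$\sum_{l\in\mathcal T}v_lz_l=\sum_{l\in\mathcal T}v_lz_l^{-1}=0.\tag{3}$$
Isolating the $k$ term in each relation and multiplying gives $v_k^2=v_i^2+v_j^2+2v_iv_j\cos(\theta_i-\theta_j)$, and similarly for the other pairs.

Let $|v\rangle=v_i|{\uparrow\downarrow\downarrow}\rangle+v_j|{\downarrow\uparrow\downarrow}\rangle+v_k|{\downarrow\downarrow\uparrow}\rangle$, and let $|\bar v\rangle$ be its spin inverse. Comparing matrix elements shows that
$$H=2\sum_{\mathcal T}\big(|v\rangle\langle v|+|\bar v\rangle\langle\bar v|\big)+\text{const}.$$
Label configurations by their sets $U$ of up spins. The sum annihilates $\psi$ exactly when, for every $\mathcal T$ and every $Y$ disjoint from it,
$$\sum_{l\in\mathcal T}v_l\,\psi(Y\cup\{l\})=\sum_{l\in\mathcal T}v_l\,\psi(Y\cup\mathcal T\setminus\{l\})=0.\tag{4}$$
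By (3), the functions $z^{\pm U}=\prod_{l\in U}z_l^{\pm1}$ solve (4). Hence the ground states are exactly the solutions of (4).

We show that these two functions span the solutions in each sector. Almost surely all $z_l^2$ are distinct, and the claim then holds for one triangle. Start from a triangle $\{c,a,b\}$ with diagonal $ab$ and weights $w$, and complete its plaquette. Continue adding sites so that each new site $u$ forms a triangle $\{u,a,b\}$ with two sites of the current set $S$.

Consider $n$ up spins on $S\cup\{u\}$. By spin inversion we may assume $1\le n\le(|S|+1)/2$. By induction we can subtract a combination of $z^{\pm U}$ so that $\psi$ vanishes whenever $u$ is down. Put $A(U)=\psi(U\cup\{u\})$. The first equation in (4) gives $A(Y)=0$ for all $Y\subset S\setminus\{a,b\}$ of size $n-1$. There are three cases.

- If $n=1$, this says $A=0$.
- If $n\ge2$ and $|S|\ge4$, then $1\le n-1\le|S|-3$, so there are two such sets $Y$ differing by the exchange of one site. By induction $A$ is a combination of $z^{\pm U}$. Since the $z_l^2$ are distinct, both coefficients vanish.
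- If $n=2$ and $|S|=3$, then $A(c)=0$, $w_aA(a)+w_bA(b)=0$ and $v_bA(a)+v_aA(b)=0$. The determinant $v_aw_a-v_bw_b$ is a nonconstant analytic function of the $d_l$. It is almost surely nonzero, so $A=0$.

The ground space at zero magnetization is thus spanned by $\cos\varphi$ and $\sin\varphi$, which are respectively even and odd. For $q=i\kappa$, use that $\frac12\sum_jr_j=\frac12L^2(L+1)$ is even. It follows that $\cos\varphi=(-1)^{\sum_{j\in U}r_j}\cosh(\kappa\,x\cdot\sigma/2)$. ∎

### Equidistribution of the phase

In the frustrated regime $\theta=\theta^0+\delta$, where $\theta^0=(\pi+q)r$ and $\delta$ is uniform on $[-\eta,\eta]^N$, with $\eta<1$. Let $\mathbb E_u$ denote the uniform average over $\Omega$, and define
$$\hat f(t)=\mathbb E_u\big[f(\sigma)e^{it\cdot\sigma/2}\big],\qquad\|t\|=\min_{\omega\in\mathbb R}\operatorname{dist}(t-\omega\mathbf 1,\,2\pi\mathbb Z^N).$$
Put $R=\ln N$. We use $2^N/K\le\sqrt{2N}$ and the elementary bound
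$$|\sin x/x|\le1-\eta^2/7\quad\text{for }|x|\ge\eta.\tag{5}$$

Writing the magnetization constraint as a Fourier integral gives
$$\hat1(t)=\frac{2^N}K\int_0^{2\pi}\frac{d\omega}{2\pi}\prod_j\cos(t_j/2+\omega).$$
Since $|\cos x|\le e^{-\operatorname{dist}(x,\pi\mathbb Z)^2/2}$,
$$|\hat1(t)|\le\beta:=\sqrt{2N}\,e^{-R^2/8}\quad\text{whenever }\|t\|>R.\tag{6}$$
The number $\beta$ is negligible.

For an integer $l\ne0$, each $l\theta_j\bmod2\pi$ has density at most $1/\eta$. The set $\{\|t\|\le R+1\}$ in the torus is covered by $4\sqrt N$ Euclidean balls of radius $R+2$, centered on multiples of $\mathbf 1$. A ball of radius $\rho$ has volume at most $(5\rho/\sqrt N)^N$. Hence, for every $t$,
$$\Pr(\|l\theta-t\|\le R+1)\le\varpi:=4\sqrt N\left(\frac{5(R+2)}{\eta\sqrt N}\right)^N=e^{-(1-o(1))m_c}.\tag{7}$$
The last step uses $m_c\ge\varepsilon N\ln N$.

Call $\theta$ *regular* if $\|l\theta\|>R$ for $1\le l\le e^N$. By (7), this fails with negligible probability.

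The *discrepancy* of a random angle $X$ is the largest difference, over arcs, between its law and the uniform law. The Erdős–Turán inequality [19] bounds it by a constant times $1/M+\sum_{l=1}^M|\mathbb Ee^{ilX}|/l$, for any $M$. By (6), $\varphi$ has negligible discrepancy under $\mathbb E_u$ for regular $\theta$. In particular,
$$Z:=\mathbb E_u\cos^2\varphi\to\tfrac12,\qquad\frac{\mathbb E_u|\cos\varphi|}{\sqrt Z}\to\frac{2\sqrt2}\pi.$$
This proves Theorem 2(c).

### The threshold: proof of Theorem 2(a,b)

Let $\mathbb E_\theta$ average over one labelled Born sample. Let $\mathbb E_0$ average over the *null law*, in which $\sigma$ is uniform on $\Omega$ and $y$ is an independent fair sign. The likelihood ratio is $\ell=2(y\cos\varphi)_+^2/Z$. Uniformly over regular $\theta$, the variance of $\ln\ell$ is bounded and
$$\mathbb E_\theta\ln\ell\to\int_0^{2\pi}\frac{d\varphi}{2\pi}(1+\cos2\varphi)\ln(4\cos^2\varphi)=1.\tag{8}$$
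The integral follows from $\ln(4\cos^2\varphi)=2\sum_{k\ge1}(-1)^{k+1}\cos(2k\varphi)/k$.

*Below the threshold.* We first show that a fixed rule $h$ fits very few realizations. The function $F(\varphi)=\cos\varphi\,|\cos\varphi|$ has zero mean and a Lipschitz derivative, so its Fourier coefficients obey $F_l=O(l^{-2})$. Moreover,
$$O(h)=Z^{-1}\sum_{l\ne0}F_l\,\hat h(l\theta).$$
If $\theta$ is regular and $|O(h)|\ge\gamma=N^{-c}$, then $|\hat h(l\theta)|\ge\gamma/C_1$ for some $1\le|l|\le C_1/\gamma$, where $C_1$ is an absolute constant.

Suppose $t_1,\dots,t_k$ satisfy $|\hat h(t_a)|\ge\gamma/C_1$ and $\|t_a-t_b\|>R$ for $a\ne b$. By (6), the Gram matrix of the functions $e^{it_a\cdot\sigma/2}$ has norm at most $1+k\beta$. Therefore $k\gamma^2/C_1^2\le1+k\beta$, and $k\le2C_1^2/\gamma^2$ for large $N$. A maximal such family covers the set $\{|\hat h|\ge\gamma/C_1\}$ by balls of radius $R$ in the distance $\|\cdot\|$. By (7),
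$$\Pr(\theta\text{ regular},\ |O(h)|\ge\gamma)\le\operatorname{poly}(N)\,\varpi.\tag{9}$$

On null data the learner's output is independent of $\theta$, so (9) applies to it. On true data with $m\le(1-\xi)m_c$, Eq. (8) and Chebyshev's inequality show that the product of the $m$ likelihood ratios is at most $e^{(1-\xi/2)m_c}$ with probability $1-o(1)$. Changing measure on this event bounds the success probability by
$$o(1)+e^{(1-\xi/2)m_c}\operatorname{poly}(N)\,\varpi\to0.$$

*Above the threshold.* We may take $m=\lceil(1+\xi)m_c\rceil$. Partition $\theta^0+[-\eta,\eta]^N$ into equal cubes of diameter between $1/(2R)$ and $1/R$. Their centers form a set $\mathcal G$ of size $e^{(1+o(1))m_c}$. Fix $\rho>0$ with $(1-3\rho)(1+\xi)>1$. For $\theta'\in\mathcal G$ put
$$\varphi'=\theta'\cdot\sigma/2,\qquad w=\rho+4(y\cos\varphi')_+^2.$$
The learner keeps the candidates for which the sum of $\ln w$ over the data is at least $(1-\rho)m$. Among them it returns the rule $\operatorname{sgn}\cos\varphi'$ with the fewest training errors.

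Fix a regular $\theta$, and let $\theta^*$ be the center of its cube. Then $\mathbb E_u(\varphi-\varphi^*)^2\le R^{-2}$. Since $\ln w$ is bounded and Lipschitz in $\varphi'$, Eq. (8) gives $\mathbb E_\theta\ln w\ge1-o(1)$ at $\theta^*$. So $\theta^*$ is kept with probability $1-o(1)$. Its rule errs only where $|\cos\varphi|\le|\varphi-\varphi^*|$, and hence its error probability is at most $R^{-2}/Z\to0$.

Call $\theta'$ *resonant* if $\|l\theta'-k\theta\|\le R$ for some integers $|k|,|l|\le R$ with $l\neq0$. The whole cube of such a candidate satisfies the same bound with $R+1$. By (7), the number of resonant candidates is at most $(2R+1)^2\varpi|\mathcal G|=e^{o(m_c)}$.

For any other candidate, (6) bounds all nonconstant Fourier coefficients of the pair $(\varphi,\varphi')$ up to order $R$ by $\beta$. The function $\cos^2\varphi\,(\operatorname{sgn}(\cos\varphi)\cos\varphi')_+^2$ is continuous on the torus, with mean $1/8$. Approximating it by trigonometric polynomials gives $\mathbb E_\theta w\to1+\rho$, uniformly over these candidates. By Markov's inequality, the probability that any of them is kept is at most
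$$|\mathcal G|\,(1+2\rho)^me^{-(1-\rho)m}\le|\mathcal G|\,e^{-(1-3\rho)m}\to0.$$

The resonant set depends only on $\theta$ and has size $e^{o(m)}$. By Hoeffding's inequality, training and true errors differ by $o(1)$ simultaneously on this set, with probability $1-o(1)$. The returned rule therefore has error at most that of $\theta^*$ plus $o(1)$. Thus $O\to1$. ∎

### The computational barrier: proof of Theorem 3

*Part (a).* Let the label be $\lceil D\cos\varphi\rceil$, where $D\ge1$ is a polynomially bounded integer. It determines $y$. Suppose a learner reaches $|O|\ge\gamma=N^{-c}$ with probability at least $\gamma$, for infinitely many $N$. We construct an LWE distinguisher in dimension $n=\lfloor N^\varepsilon\rfloor$. Real numbers are stored with polynomially many bits, which causes negligible errors.

*Step 1: hide the secret in the disorder.* Split the sites into $n$ blocks of size at least $B=\lfloor N/n\rfloor$, so that $\eta^2B\ge N^\varepsilon/2$. Draw independent $t_j$ uniformly from $[-\eta,\eta]$. Put $k_i=2s_i-1$, and define $\delta_j=k_it_j$ for $j$ in block $i$. For every secret $s$, this $\delta$ has exactly the required law. The phase is
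$$\varphi=\tfrac12\theta^0\cdot\sigma+\sum_{i=1}^nk_iA_i(\sigma),\qquad A_i=\tfrac12\sum_{j\in\text{block }i}t_j\sigma_j.$$
The distinguisher knows the functions $A_i$.

*Step 2: the block phases are nearly uniform.* For independent fair spins, $|\mathbb Ee^{ilA_i}|=\prod_j|\cos(lt_j/2)|$. Use $|\cos x|\le1-\frac12\sin^2x$ and (5). For every $l\ge1$, the mean of this product over $t$ is at most $(1-\eta^2/28)^B$. The Erdős–Turán inequality with $M=\lfloor e^N\rfloor$ and Markov's inequality now show that all $A_i$ have negligible discrepancy, except with negligible probability.

*Step 3: convert the samples.* Given $(a,b)$, redraw the spins of block $i$ until $A_i\bmod2\pi$ lies in $[2\pi a_i/p,\,2\pi(a_i+1)/p)$. By Step 2, $pN$ attempts suffice except with negligible probability. Since $a$ is uniform, the resulting $\sigma$ is negligibly far in total variation from uniform on $\{\pm1\}^N$. Put
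$$\tilde\varphi=\tfrac12\theta^0\cdot\sigma+2\pi\Big(2b-\frac1p\sum_ia_i\Big).$$
Discard $\sigma$ if it is not in $\Omega$. Otherwise accept it with probability $\cos^2\tilde\varphi$, and attach the label $\lceil D\cos\tilde\varphi\rceil$.

If $b$ is uniform, then $\tilde\varphi$ is uniform and independent of $\sigma$. The accepted signs are then fair and independent of the configurations.

For an LWE sample, $2b-\sum_ia_i/p=a\cdot k/p+2e\bmod1$. Except with negligible probability, the circular distance between the two phases is thus at most
$$2\pi n/p+4\pi|e|\le\varsigma:=n^{1-C}.$$
With $\varphi$ in place of $\tilde\varphi$, the procedure would give labelled Born samples. The replacement changes the acceptance decision with probability at most $\varsigma$. It changes the label only if $\varphi$ is within $\varsigma$ of one of $O(D)$ rounding boundaries. For regular $\theta$, the total error per input sample is therefore $O(D\varsigma)$ plus a negligible term.

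*Step 4: test.* Put $m'=\lceil N/\gamma^2\rceil$. The acceptance probability is at least $1/(3\sqrt{2N})$, so $N(m+m')$ input samples yield $m+m'$ accepted ones except with negligible probability. Choose the constant $C$ so large that the accumulated error of Step 3 is below $\gamma/10$.

Train the learner on $m$ accepted samples. Answer "LWE" if the mean of $y\,h(\sigma)$ over $m'$ further samples has modulus at least $\gamma/2$. By Hoeffding's inequality, this answer has probability at least $\gamma/2$ on LWE samples and at most $2e^{-N/8}$ on uniform ones. The assumption is contradicted.

*Part (b).* Let $|f|\le1$ on $\Omega$ and $l\ne0$. Expand $|\hat f(l\theta)|^2$ as an average over two configurations, and average over $\delta$. By (5), each site where the configurations differ contributes a factor of modulus at most $1-\eta^2/7$. Hence
$$\mathbb E_\delta|\hat f(l\theta)|^2\le\sqrt{2N}\,(1-\eta^2/14)^N\le\zeta^2,\qquad\zeta:=(2N)^{1/4}e^{-\eta^2N/28}.$$
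For a function $f(\sigma,y)$ bounded by one, the formula for $\ell$ and $2Z=1+\hat1(2\theta)$ give
$$\mathbb E_\theta f-\mathbb E_0f=\mathbb E_0\big[f\,(\cos2\varphi+2yF(\varphi))\big]-\hat1(2\theta)\,\mathbb E_\theta f.$$
Since $\sum_l|F_l|<\infty$, we obtain
$$\mathbb E_\delta|\mathbb E_\theta f-\mathbb E_0f|=O(\zeta).\tag{10}$$

Compare the training run with a run that uses null averages. The latter is independent of $\theta$. Gaussian vectors of covariance $\tau^2I$ and means $\mu,\mu'$ are at total variation distance at most $\|\mu-\mu'\|_1/\tau$. Summing this bound along the null run and using (10), the two runs are at mean distance $O(TP\zeta/\tau)$. For the output $h$ of the null run, (10) with $f=yh$ gives $\mathbb E|O|=O(\zeta)$. Markov's inequality completes the proof. ∎

## Supplemental Material: proof of Theorem 4

We store a chirality in the singlet doublet of each tetrahedron and couple the chiralities at third order. Perturbation theory in this doublet goes back to work on the pyrochlore lattice, and the same encoding is used in Hamiltonian complexity [20].

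### One tetrahedron

Let
$$c_0=(1,1,1,1),\quad c_1=(1,1,-1,-1),\quad c_2=(1,-1,1,-1),\quad c_3=(1,-1,-1,1),$$
and put $\mathbf D_\mu=\sum_ac_{\mu a}\boldsymbol\sigma_a$. Unit exchange on all six bonds equals $\frac12\mathbf D_0^2$ up to a constant. This operator has two singlets at energy $0$, and its first excited level consists of the triplets, at energy $4$. Let $\mathcal P$ project on the singlets.

A singlet has amplitude $f_\mu$ on the two configurations $\pm c_\mu$, for $\mu=1,2,3$, with $f_1+f_2+f_3=0$. Let $\mathcal S$ be the space of real symmetric operators on this plane, and let $Y$ be its imaginary Pauli matrix. Let $E_\mu$ be the compression by $\mathcal P$ of the projector on the configurations $\pm c_\mu$. The three $E_\mu$ sum to one and form a basis of $\mathcal S$.

Rotational invariance gives $\mathcal P\mathbf D_\mu\mathcal P=0$ and, for $\mu,\nu\ge1$,
$$\mathcal PD_\mu^\alpha D_\nu^{\alpha'}\mathcal P=16\,\delta_{\alpha\alpha'}\delta_{\mu\nu}E_\mu.\tag{11}$$
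For $\mu,\nu,\rho\in\{0,1,2,3\}$ it gives
$$\mathcal PD_\mu^\alpha D_\nu^{\alpha'}D_\rho^{\alpha''}\mathcal P=\epsilon_{\alpha\alpha'\alpha''}\Big[iR_{\mu\nu\rho}+\tfrac1{\sqrt3}\det(c_\mu,c_\nu,c_\rho,c_0)\,Y\Big],\tag{12}$$
with $R_{\mu\nu\rho}\in\mathcal S$ and a suitable choice of the sign of $Y$.

To check (12), expand $D_\mu^xD_\nu^yD_\rho^z$ over sites. Terms with a repeated site equal $i$ times a real symmetric operator. A term with three distinct sites compresses to $\frac16\boldsymbol\sigma_a\cdot(\boldsymbol\sigma_b\times\boldsymbol\sigma_c)$. This triple product is imaginary and has eigenvalues $\pm2\sqrt3$ on the singlets, so it equals $\pm2\sqrt3\,Y$. A transposition of sites reflects the singlet plane and reverses $Y$, which produces the determinant.

### The target Hamiltonian

Draw independent angles $\alpha_j=\pm(2\pi/3+t_j)$, with fair signs and $t_j$ uniform on $[-\eta,\eta]$. Here $\eta$ is a small absolute constant. Let $\chi_j$ be the normalized singlet with
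$$f\propto(e^{i\alpha_j},\,e^{-i\alpha_j},\,-2\cos\alpha_j).$$
Its modulus depends only on $|\alpha_j|$. Its phase is $\alpha_j\xi_j$, where $\xi_j=\sigma_1(\sigma_2-\sigma_3)/2\in\{0,\pm1\}$.

Let $\Pi_j$ project on the orthogonal complement of $\chi_j\otimes\chi_{j+1}$ and $\bar\chi_j\otimes\bar\chi_{j+1}$ in the product of two doublets. It is real and symmetric, so it lies in $\mathcal S\otimes\mathcal S+\mathbb R\,Y\otimes Y$. Since $\chi_j,\bar\chi_j$ form a basis, the kernel of $\sum_j\Pi_j$ is spanned by $\bigotimes_j\chi_j$ and its conjugate.

At $\eta=0$ we have $\Pi_j=(1\pm Y\otimes Y)/2$. For small $\eta$, the coefficient $y_j$ of $Y\otimes Y$ in $\Pi_j$ therefore satisfies $\frac14\le|y_j|\le1$. The kernel of $\Pi_j+\Pi_{j+1}$ on three doublets always has dimension two, so by continuity its other eigenvalues are at least $3/4$. Consequently
$$\Pi_j\Pi_{j+1}+\Pi_{j+1}\Pi_j\ge-\tfrac14(\Pi_j+\Pi_{j+1}).$$
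As in Ref. [21], this gives $(\sum_j\Pi_j)^2\ge\frac12\sum_j\Pi_j$, so the gap is at least $1/2$.

### Realization by Heisenberg exchange

Put $J'=N^{-\ln N}$. Take $H=H_0+V$, where $H_0$ is the sum of $\frac12\mathbf D_0^2$ over tetrahedra and $V=\sum_jV_j$. With primes on $\mathbf D$ denoting tetrahedron $j+1$,
$$V_j=10J'\,\mathbf D_0\cdot\mathbf D_0'+\sum_{\mu,\nu=1}^3M_{\mu\nu}\,\mathbf D_\mu\cdot\mathbf D_\nu',\qquad M_{\mu\nu}=J'S_{\mu\nu}\sqrt{1+J'w_{\mu\nu}}.$$
Here $S_{\mu\nu}=\operatorname{sgn}(y_j)(1-2\delta_{\mu\nu})$, so $\det S=4\operatorname{sgn}y_j$. The bounded numbers $w_{\mu\nu}$ are chosen below. For large $N$, all sixteen exchange constants in $V_j$ lie in $(0,20J')$.

Now let $\mathcal P$ project on singlets of all tetrahedra, and put $\mathcal Q=1-\mathcal P$. Then $\mathcal PV\mathcal P=0$ and $H_0V\mathcal P=8V\mathcal P$. Let $\psi$ be a ground state of energy $E$. We have $-\|V\|\le E\le0$ and $\|\mathcal Q\psi\|=O(\|V\|)$.

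Taking the Schur complement of $H-E\ge0$ shows that $\mathcal P\psi$ is a lowest eigenvector, with eigenvalue $E$, of
$$H_{\rm eff}=-\mathcal PV\mathcal Q\,(\mathcal QH\mathcal Q-E)^{-1}\mathcal QV\mathcal P.$$
In particular $E=O(\|V\|^2)$. Expanding the resolvent gives
$$H_{\rm eff}=-\tfrac18\mathcal PV^2\mathcal P+\tfrac1{64}\mathcal PV^3\mathcal P+O(\|V\|^4).$$

A product of two or three $V_j$ that involves different bonds acts exactly once on some tetrahedron, so its compression vanishes. Only $V_j^2$ and $V_j^3$ remain. By (11),
$$\tfrac18\mathcal PV_j^2\mathcal P=96\sum_{\mu\nu}M_{\mu\nu}^2\,E_\mu\otimes E_\nu.$$
The operator $\frac1{64}\mathcal PV_j^3\mathcal P$ is real and symmetric. By (12), its $Y\otimes Y$ coefficient is
$$\frac1{64}\cdot6\cdot\frac{16^2}3\cdot6\det M=48\det M.$$
The bond $j$ therefore contributes
$$-96J'^2+J'^3\Big[G-96\sum_{\mu\nu}w_{\mu\nu}E_\mu\otimes E_\nu+192\operatorname{sgn}(y_j)\,Y\otimes Y\Big]+O(J'^4),$$
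where $G\in\mathcal S\otimes\mathcal S$ does not depend on $w$. The products $E_\mu\otimes E_\nu$ form a basis of $\mathcal S\otimes\mathcal S$. We can thus choose bounded $w$ for which the bracket equals $(192/|y_j|)\,\Pi_j$.

Up to a constant, $H_{\rm eff}$ is then an operator with gap at least $96J'^3$ above the kernel found earlier, plus an error $O(N^4J'^4)$. Every ground state lies within $O(N^2\sqrt{J'})$ of this two-dimensional kernel. The ground space has dimension at most two, and every real ground state is negligibly close to a normalized state
$$\psi_\omega(\sigma)\propto\prod_j|\chi_j(\sigma)|\;\cos\Big(\omega+\sum_j\alpha_j\xi_j\Big).$$
This proves part (a).

### Hardness

The law of $(\sigma,y)$ is the square of $(y\psi(\sigma))_+$. Two real unit vectors therefore give sample laws within total variation distance $\|\psi-\psi'\|_2$. We may replace the ground state by $\psi_\omega$ at negligible cost, and repeat the proof of Theorem 3(a) with $D=1$ and three changes.

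First, split the tetrahedra into $n=\lfloor\sqrt{N/4}\rfloor$ blocks of size at least $n$. Draw $\alpha_j'$ from the law of $\alpha_j$, and set $\alpha_j=k_i\alpha_j'$ in block $i$. This preserves the ensemble. The block phases are $A_i=\sum_{j\in\text{block }i}\alpha_j'\xi_j$, and the term $\theta^0\cdot\sigma/2$ is absent.

Second, draw spins from $\prod_j|\chi_j|^2$ in place of the uniform law. This law does not depend on the secret, and it is supported on $\Omega$. For small $\eta$, the values $\xi_j=\pm1$ have equal probabilities of at least $1/4$. Hence
$$|\mathbb Ee^{il\alpha_j'\xi_j}|\le1-\tfrac14\sin^2(l\alpha_j'),$$
whose mean over $\alpha_j'$ is at most $1-\eta^2/56$ by (5). As in Step 2, all $A_i$ have negligible discrepancy. So does their signed sum, because the blocks are independent. This replaces regularity in Step 3.

Third, the offset $\omega$ is unknown and may depend on the secret. Run Steps 3 and 4 with $\omega'$ added to $\tilde\varphi$, for every $\omega'$ in a grid of spacing $\varsigma$. Answer "LWE" if any run does. On LWE samples, one grid point is within $\varsigma$ of $\omega$, and the earlier analysis applies to it. On uniform samples, the total probability of this answer is $O(e^{-N/8}/\varsigma)$, which is negligible. This proves part (b). ∎
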